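# The spectrogram expansion is Taylor's formula for the heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller proved that a finite signed sum of Hermite spectrograms approximates the Wigner function weakly to any order in the semiclassical parameter. We give a short proof with explicit constants. The heat flow of the Wigner function is a series of Hermite spectrograms with geometric weights. The Taylor coefficients of this series give Keller's formula, and the triangle inequality applied to the same series gives his error bound. The proof uses no Laguerre polynomials, no combinatorial counting and no Calderón–Vaillancourt theorem.

## 1. The theorem

Fix $d\ge1$ and $\varepsilon>0$. The Wigner function of $\psi\in L^2(\mathbb R^d)$ is

$$
W_\psi(q,p)=(2\pi\varepsilon)^{-d}\int e^{ip\cdot y/\varepsilon}\,\psi(q-\tfrac y2)\,\overline{\psi(q+\tfrac y2)}\,dy .
$$

The orthonormal Hermite functions $\varphi_k$, $k\in\mathbb N_0^d$, are defined by their generating function

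$$
\sum_k\frac{\alpha^k}{\sqrt{k!}}\,\varphi_k(x)
=(\pi\varepsilon)^{-d/4}\exp\Big(-\frac{|x|^2}{2\varepsilon}+\sqrt{\frac2\varepsilon}\,\alpha\cdot x-\frac{\alpha\cdot\alpha}2\Big),
\qquad \alpha\in\mathbb C^d. \tag{1}
$$

The Hermite spectrograms of $\psi$ are $S_k=W_\psi*W_{\varphi_k}$, and $S_0$ is the Husimi function. Let $\Delta$ be the Laplacian on $\mathbb R^{2d}$. Keller's densities are

$$
\mu^N_\psi=\sum_{m=0}^{N-1}\frac{(-L)^m}{m!}\,S_0,\qquad L=\frac\varepsilon4\Delta .
$$

The following is [K, Theorem 1], with the constant made explicit.

**Theorem.** *Let $\psi\in L^2(\mathbb R^d)$, $\varepsilon>0$ and $N\ge1$.*

**(i)** *We have*

$$
\mu^N_\psi=\sum_{j=0}^{N-1}(-1)^jC_{N-1,j}\sum_{|k|=j}S_k,
\qquad
C_{N-1,j}=\sum_{m=j}^{N-1}2^{-m}\binom{m+d-1}{j+d-1}.
$$

**(ii)** *For every Schwartz function $a:\mathbb R^{2d}\to\mathbb C$,*

$$
\Big|\int aW_\psi-\int a\mu_\psi^N\Big|\le C\varepsilon^N\|\psi\|_2^2 .
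$$

*With $M=\max(N,d+1)$, one can take*

$$
C=\sum_{m=N}^{M}\frac{\|\Delta^ma\|_\infty}{4^m(m-1)!}\quad\text{if }\varepsilon\le1,
\qquad
C=\frac{\|\Delta^Na\|_1}{\pi^d4^NN!}\quad\text{if }\varepsilon\ge1 .
$$

*The larger of these constants works for all $\varepsilon$ and $\psi$, and involves only derivatives of $a$ of order at least $2N$.*

**(iii)** *If $a$ is a polynomial of degree less than $2N$, the error vanishes. Precisely, for $\chi\in C_c^\infty(\mathbb R^{2d})$ with $\chi(0)=1$,*

$$
\lim_{R\to\infty}\int\chi(z/R)\,a(z)\,\big(W_\psi-\mu^N_\psi\big)(z)\,dz=0 .
$$

*In particular $\int aW_\psi=\int a\mu_\psi^N$ whenever both integrals converge absolutely, for example when $\psi$ is a Schwartz function.*

The cutoff in (iii) gives the assertion a meaning for every $\psi\in L^2$, including states with infinite moments.

## 2. Previous work and what is new

Keller, Lasser and Ohsawa [KLO] proved the case $N=2$, and Keller [K] proved the general case. Keller and Luef [KLu] later obtained an off-diagonal version by retracing Keller's argument. I know of no other proof for general $N$.

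Keller's proof has two independent halves.

- **The formula.** It starts from the Laguerre formula for $W_{\varphi_k}$. An induction, using the Laguerre differential equation and three-term recurrence, computes the iterated Laplacians of a Gaussian for $d=1$. A count of nested binomial sums then extends this to all $d$.
- **The estimate.** It imports two lemmas of Keller and Lasser [KLa, Lemmas 1 and 2]. These expand an anti-Wick symbol by a multivariate Taylor formula, evaluate Gaussian moments and invert the expansion. They bound the remainder by the Calderón–Vaillancourt theorem.

Here both halves follow from the single identity (5) below, which we prove directly in all dimensions.

That identity is classical. It is the series for the $s$-ordered quasiprobabilities of Cahill and Glauber [CG]; see also Moya-Cessa and Knight [MK]. Their parameter is our $-s$. It is also a form of Mehler's formula. Our derivation uses Glauber's description of a thermal state as a Gaussian average of coherent states [G].

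The bound (6) corresponds to the known trace norm of a quantized Gaussian. Berger and Coburn [BC] used such trace-class operators to estimate heat flows. Dereziński and Karczmarczyk [DK], following Cordes and Kato, used them to prove the Calderón–Vaillancourt theorem. None of these results is assumed below.

What is new is the deduction of all of Keller's theorem from (5) and Taylor's formula in one variable. It also yields the explicit constants, the form of (iii) valid for all $\psi\in L^2$, and the uniform convergence in Section 4.

## 3. The proof

By homogeneity, assume $\|\psi\|_2=1$, and write $W=W_\psi$. Inner products are linear in the second argument.

### Standard facts

For $z=(q,p)$, let $T_z\phi(x)=e^{ip\cdot(x-q/2)/\varepsilon}\phi(x-q)$. These operators are unitary, and $T_{z+w}$ equals $T_zT_w$ up to a factor of modulus one. We use the following basic facts [F, Chapter 1]:

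$$
|W|\le(\pi\varepsilon)^{-d},\qquad
S_k(z)=(2\pi\varepsilon)^{-d}\,|\langle\psi,T_z\varphi_k\rangle|^2,\qquad
\int S_k=1 . \tag{2}
$$

The first is Cauchy–Schwarz. The second is Moyal's identity $\int W_\psi W_\phi=(2\pi\varepsilon)^{-d}|\langle\psi,\phi\rangle|^2$ for $\phi=T_z\varphi_k$, since $W_{\varphi_k}$ is even. Moyal's identity and the third fact are Plancherel's theorem in the variable $p$. The last two facts say that spectrograms are probability densities, and are background in [K] as well.

Putting $\alpha=(q+ip)/\sqrt{2\varepsilon}$ in (1) gives, for $w=(q,p)$,

$$
T_w\varphi_0=e^{-|\alpha|^2/2}\sum_k\frac{\alpha^k}{\sqrt{k!}}\,\varphi_k . \tag{3}
$$

This series converges in $L^2$ because its coefficients are square summable.

### The heat flow

For $\operatorname{Re}s>0$, put

$$
G_s(z)=(\pi\varepsilon s)^{-d}e^{-|z|^2/(\varepsilon s)},\qquad u_s=W*G_s .
$$

Thus $G_s$ is the heat kernel of $L$, and a Gaussian integral gives $W_{\varphi_0}=G_1$. Since $W$ is bounded and $\operatorname{Re}(1/s)>0$, we may differentiate under the integral. Hence $u_s(z)$ is holomorphic in $s$, its $z$-derivatives are bounded locally uniformly in $s$, and

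$$
\partial_su_s=Lu_s,\qquad u_1=S_0 . \tag{4}
$$

So $\mu_\psi^N$ is the Taylor polynomial of degree $N-1$ of $s\mapsto u_s$ about $s=1$, evaluated at $s=0$.

**Lemma.** *For $\operatorname{Re}s>0$, pointwise on $\mathbb R^{2d}$,*

$$
u_s=\Big(\frac2{s+1}\Big)^d\sum_k\Big(\frac{s-1}{s+1}\Big)^{|k|}S_k . \tag{5}
$$

*Proof.* Fix $z$. The numbers $S_k(z)$ are bounded by (2), and $|s-1|<|s+1|$. Both sides are therefore holomorphic in $\operatorname{Re}s>0$, and it suffices to treat real $s>1$.

Put $c_k=(2\pi\varepsilon)^{-d/2}\langle\psi,T_z\varphi_k\rangle$, so that $|c_k|^2=S_k(z)$. By (2) and (3),

$$
S_0(z+w)=e^{-|\alpha|^2}\Big|\sum_k c_k\frac{\alpha^k}{\sqrt{k!}}\Big|^2 .
$$

The semigroup property gives $u_s(z)=\int S_0(z+w)G_{s-1}(w)\,dw$. Change variables from $w$ to $\alpha$, and set $\lambda=\frac{s+1}{s-1}>1$. Then

$$
u_s(z)=\Big(\frac{\lambda-1}{\pi}\Big)^d\int_{\mathbb C^d}\Big|\sum_kc_k\frac{\alpha^k}{\sqrt{k!}}\Big|^2e^{-\lambda|\alpha|^2}d\alpha
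=(\lambda-1)^d\sum_k\lambda^{-|k|-d}S_k(z).
$$

The last step is Pythagoras' theorem. Indeed, polar coordinates show that the monomials $\alpha^k/\sqrt{k!}$ are orthogonal for the weight $e^{-\lambda|\alpha|^2}$, with summable squared norms $\pi^d\lambda^{-|k|-d}$. Since $(\lambda-1)/\lambda=2/(s+1)$, this is (5). ∎

### Proof of (i): compare coefficients

For small $x$, put $s=1-2x$ in (5):

$$
u_{1-2x}=\sum_k\frac{(-x)^{|k|}}{(1-x)^{|k|+d}}\,S_k .
$$

The series converges uniformly for complex $x$ near $0$, so we may compare coefficients of $x^m$ term by term. Using (4) on the left and the binomial series on the right, we get

$$
\frac{(-2L)^m}{m!}S_0=\sum_{|k|\le m}(-1)^{|k|}\binom{m+d-1}{|k|+d-1}S_k .
$$

Multiply by $2^{-m}$ and sum over $m<N$. ∎

### Proof of (ii): take absolute values

Each $S_k$ has $L^1$ norm one. For $0<s\le1$, identity (5) and the geometric series therefore give

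$$
\|u_s\|_1\le\Big(\frac2{1+s}\Big)^d\Big(1-\frac{1-s}{1+s}\Big)^{-d}=s^{-d}. \tag{6}
$$

Let $f(s)=\int a\,u_s$. By (4) and integration by parts,

$$
f^{(m)}(s)=\int a\,L^mu_s=\int (L^ma)\,u_s .
$$

As $s\downarrow0$, this tends to $\int(L^ma)W$, because $(L^ma)*G_s\to L^ma$ in $L^1$ and $W$ is bounded. So $f$ extends smoothly to $[0,1]$. For every $n\ge N$, Taylor's formula about $s=1$ gives

$$
\int aW-\int a\mu_\psi^N
=\sum_{m=N}^{n-1}\frac{(-1)^m}{m!}f^{(m)}(1)+\frac{(-1)^n}{(n-1)!}\int_0^1s^{n-1}f^{(n)}(s)\,ds . \tag{7}
$$

By (6), $|f^{(m)}(s)|\le s^{-d}\|L^ma\|_\infty$. Take $n=M$. Since $M>d$, we have $s^{M-1}s^{-d}\le1$ on $(0,1]$. Hence, for every $\varepsilon>0$,

$$
\Big|\int aW-\int a\mu_\psi^N\Big|\le\sum_{m=N}^M\frac{\varepsilon^m\,\|\Delta^ma\|_\infty}{4^m(m-1)!}. \tag{8}
$$

This proves (ii) for $\varepsilon\le1$. For $\varepsilon\ge1$, take $n=N$ in (7) and use $|f^{(N)}(s)|\le\|W\|_\infty\|L^Na\|_1\le\pi^{-d}\|L^Na\|_1$. ∎

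### Proof of (iii)

Apply (8) to $a_R(z)=\chi(z/R)a(z)$. By Leibniz's rule, $\|\Delta^ma_R\|_\infty=O(R^{\deg a-2m})$ as $R\to\infty$. This tends to zero for every $m\ge N$, which proves the limit. The last assertion follows by dominated convergence. ∎

This completes the proof of the theorem.

## 4. Two complements

Nothing in this section is needed for the proof above.

### Convergence as $N\to\infty$

From a plot for Gaussian $\psi$, Keller observed that $\mu_\psi^N$ seems to converge strongly to $W_\psi$ [K, §2.5]. This holds for every state.

**Corollary.** *For fixed $\varepsilon$ and every $\psi\in L^2(\mathbb R^d)$, $\mu^N_\psi\to W_\psi$ uniformly on $\mathbb R^{2d}$.*

*Proof.* The binomial series gives

$$
0\le C_{N-1,j}\le\sum_{m\ge j}2^{-m}\binom{m+d-1}{j+d-1}=2^d .
$$

By (i), (2) and Bessel's inequality, $|\mu_\psi^N|\le(\pi\varepsilon)^{-d}\|\psi\|_2^2$. The Hermitian forms $\psi\mapsto(W_\psi-\mu_\psi^N)(z)$ are thus bounded uniformly in $N$ and $z$. By density, we may assume that $\psi$, and hence $W_\psi$, is a Schwartz function. Now

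$$
\widehat{\mu_\psi^N}(\xi)=\widehat{W_\psi}(\xi)\,e^{-t}\sum_{m<N}\frac{t^m}{m!},\qquad t=\frac{\varepsilon|\xi|^2}4 .
$$

This tends to $\widehat{W_\psi}$ in $L^1$ by dominated convergence, and Fourier inversion finishes the proof. ∎

### The norms in the constant

For $N>d$, estimate (8) involves only $\|\Delta^Na\|_\infty$, so the first constant in (ii) works for all $\varepsilon>0$. For $N\le d$, it uses derivatives up to order $2d+2$. The remainder bound in [KLa] uses derivatives up to order $2N+2\lceil d/2\rceil+2$, which is smaller when $d$ is large compared with $N$. Keller's theorem does not prescribe this order.

By (8), supremum norms suffice on every bounded range of $\varepsilon$. In general they cannot suffice as $\varepsilon\to\infty$, which is why (ii) uses an $L^1$ norm there. To see this, let $\varepsilon\ge1$ and

$$
a_\varepsilon(q,p)=\exp\Big(\frac{2iq\cdot p}\varepsilon-\frac{|q|^2+|p|^2}{\varepsilon^2}\Big),
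\qquad
\psi=\mathbf 1_{[0,1]^d}+\varepsilon^{-d/2}\mathbf 1_{[0,\varepsilon]^d}.
$$

Each derivative of $a_\varepsilon$ is bounded uniformly in $\varepsilon$, and $\|\psi\|_2\le2$. A Gaussian integral in $p$ gives

$$
\int a_\varepsilon W_\psi=(4\pi)^{-d/2}\iint e^{-|x|^2-|x+y|^2/(4\varepsilon^2)}\psi(x)\psi(y)\,dx\,dy\ \ge\ c_d\,\varepsilon^{d/2}
$$

with $c_d>0$, as one sees by restricting to $x\in[0,1]^d$ and $y\in[0,\varepsilon]^d$. On the other hand, $\int a_\varepsilon\mu_\psi^N=O(1)$ by (i) and (2). For $d>2N$, the error is therefore not $O(\varepsilon^N)$.
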